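\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\begin{document}
\title{Sharpness of the polaron-molecule transition and the decay law near it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An impurity in a Fermi sea is expected to switch abruptly from a polaron to a molecule. We prove that it does so for every sufficiently narrow Feshbach resonance, in two and three dimensions and for any finite mass ratio. The proof keeps arbitrarily many particle-hole pairs and is uniform in the momentum cutoff. At the transition both quasiparticles are exact ground states with residues close to one, and the energy has a kink. Using Fermi liquid theory, we then extend the known $9/2$ power law for the decay to a complete asymptotic formula in the energy splitting, momentum and temperature, and obtain its prefactor in closed form for a narrow resonance. The exponent is $4$ in two dimensions, and a moving polaron in three dimensions has the threshold exponent $7/2$.
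\end{abstract}

\maketitle

A quasiparticle carries definite quantum numbers, and a many-body system can therefore change its ground state abruptly by trading one quasiparticle for another. The simplest example is a single impurity in a Fermi sea (FS), which has been studied in detail with ultracold atoms~\cite{Schirotzek,Ness,Review}. Weak attraction produces a polaron, and strong attraction a dressed molecule. Monte Carlo and variational calculations find that the two energies cross~\cite{Prokofev,Variational}, also in two dimensions~\cite{Parish} and at narrow Feshbach resonances~\cite{Trefzger,MassignanEPL}. Whether the crossing is exact is an infrared question. At fixed particle number the two states differ by a Fermi momentum~\cite{Cui}, but the FS can absorb this momentum at no cost in energy.

Bruun and Massignan~\cite{BM} examined the leading decay diagrams and found a rate proportional to $|\Delta\omega|^{9/2}$, where $\Delta\omega$ is the polaron energy minus the molecule energy. From this they inferred a first order transition. The power law has since been studied with the functional renormalization group~\cite{fRG} and carried over to moving quasiparticles~\cite{Sadeghzadeh}. These calculations all truncate the many-body problem, and a smooth crossover has also been advocated~\cite{Edwards}. The rigorous results known to us concern stability and energy estimates~\cite{Moser,Griesemer,Mitrouskas}, which cannot distinguish a kink from a narrow crossover.

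In this paper we settle the question for narrow resonances. We remove the excitations of the FS one energy shell at a time, prove that the procedure converges, and show that the ground state jumps from a polaron to a molecule. We then derive the full asymptotic decay law. The first result is a theorem. The second rests on the usual assumptions of Fermi liquid theory, and applies to broad resonances as well.

Our system is an infinite ideal gas of $\uparrow$ fermions in $d=2$ or $3$ dimensions, with dispersion $\xi_k=k^2/2m_\uparrow-\epsilon_F$ and annihilation operators $c_{\mathbf k}$. We set $\hbar=k_B=1$ and, until the end of the proof, $k_F=\epsilon_F=1$. The impurity has position $\mathbf x$ and momentum $\mathbf p$. It is either an atom ($\sigma=\downarrow$) of mass $m_\downarrow$, or part of a closed-channel molecule ($\sigma=b$) of mass $m_b=m_\uparrow+m_\downarrow$. The two-channel Hamiltonian~\cite{Trefzger,MassignanEPL} is
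\begin{gather}
H=H_0+\nu_\Lambda n_b+V,\quad H_0=H_F+\frac{p^2}{2m_\sigma}+\nu_\sigma,\nonumber\\
V=g\int_{k<\Lambda}d^d\check k\,\left(|b\rangle\langle\downarrow|\,e^{i\mathbf k\cdot\mathbf x}c_{\mathbf k}+{\rm h.c.}\right).
\label{H}
\end{gather}
Here $d^d\check k=d^dk/(2\pi)^d$, $H_F\ge0$ is the sum of $|\xi_k|$ over all particles and holes, $n_b=|b\rangle\langle b|$, $\nu_\downarrow=0$, and $\nu_b=\nu$ is the detuning. The counterterm is $\nu_\Lambda=g^2\int_{2<k<\Lambda}d^d\check k\,2m_r/k^2$ with $m_r=m_\uparrow m_\downarrow/m_b$. For $d=3$ the range parameter is $R^*=\pi/m_r^2g^2$, and the scattering length $a$ enters through $\nu=-1/(2m_raR^*)-\epsilon_F+O(g^2)$. Small $g$ thus means $k_FR^*\gg1$.

The total momentum is conserved, as is the charge $Q$, defined as $n_b$ plus the number of particles minus the number of holes. Let $E(\nu)$ be the bottom of the spectrum over all momenta and charges. Let $|0\sigma\rangle$ describe the impurity at rest in the undisturbed FS.

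Our main result is the following. \emph{For $d=2,3$ and every mass ratio there are constants $g_0,C>0$, independent of $\Lambda\ge2$, such that for $0<g<g_0$ there is a critical detuning $|\nu_c|\le Cg^2$ with these properties. For $\nu_c\le\nu\le1$, $H$ has a normalized ground state $\Psi_P$ with zero momentum and $Q=0$. For $-1\le\nu\le\nu_c$, it has a normalized ground state $\Psi_M$ with zero momentum and $Q=1$. The residues $Z_P=|\langle0\!\downarrow\!|\Psi_P\rangle|^2$ and $Z_M=|\langle0b|\Psi_M\rangle|^2$ and the energy obey}
\begin{gather}
Z_P,\ Z_M\ge1-Cg^2,\nonumber\\
E'(\nu_c^-)-E'(\nu_c^+)\ge1-2Cg^2.
\label{Main}
\end{gather}

For a projector $\Pi$ with complement $\Pi^\perp$, define the Feshbach operator
\begin{equation}
F=\Pi(H-z)\Pi-\Pi H\Pi^\perp[\Pi^\perp(H-z)\Pi^\perp]^{-1}\Pi^\perp H\Pi .
\end{equation}
We use three standard properties, valid when the inverse exists. First, states may be eliminated in stages. Second, $H-z$ is invertible exactly when $F$ is. Third, for $\phi=\Pi\phi$ the vector
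\begin{equation}
\Psi=\phi-[\Pi^\perp(H-z)\Pi^\perp]^{-1}\Pi^\perp H\phi
\label{Lift}
\end{equation}
obeys $(H-z)\Psi=F\phi$, so that $H-z\ge0$ implies $F\ge0$.

The iteration of this map is due to Bach, Fr\"ohlich and Sigal~\cite{BFS}. As in the treatment of the spin-boson model by Hasler and Herbst~\cite{HH}, the most dangerous term will vanish by a selection rule. The next one is controlled by recoil, whose role in restoring the residue is known~\cite{Rosch}, and which we estimate with angular sectors~\cite{FMRT}. All bounds below hold uniformly in the total momentum. The sign $\lesssim$ and the letter $C$ denote constants that depend only on the mass ratio.

Let $\varepsilon_n=8^{-n}/4$ and $S_n=\{\mathbf k:|\xi_k|<\varepsilon_n\}$, and fix $\kappa$ so that $\int_{S_n}d^d\check k\le\kappa\varepsilon_n$. Let $\Pi_n$ project on the states with $p\le1/3$ and no excitation outside $S_n$. We measure operators against the energy available at this scale,
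\begin{equation}
K_n=\varepsilon_n+H_F+p^2,\quad \|X\|_n=\|K_n^{-1/2}XK_n^{-1/2}\| .
\end{equation}

It is useful to deform $H$ in two ways. We replace $\mathbf p$ by $\mathbf p+\mathbf u$ in $H_0$, with $\mathbf u$ complex, leaving the projectors unchanged. We also multiply both terms of $V$ by a complex function $f_{\mathbf k}$ for $\mathbf k\in S_n$. The physical values are $\mathbf u=0$ and $f=1$. By Fermi statistics, the coupling to $S_n$ has norm at most $2g\|f\|$, where $\|f\|^2=\int_{S_n}d^d\check k\,|f_{\mathbf k}|^2$. Let $\mathcal D_n$ be the domain
\begin{equation}
|z-E|<r\varepsilon_n,\quad|\mathbf u|<r\varepsilon_n^{1/2},\quad\|f\|^2<2\kappa\varepsilon_n .
\end{equation}
The small number $r$ depends only on the masses and is fixed before $g_0$.

We show by induction that the Feshbach operator $F_n(z,\mathbf u,f)$ for $\Pi_n$ exists on $\mathcal D_n$ and has the form
\begin{gather}
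F_n=H_0(\mathbf u)-z+W_n,\quad W_n=\sum_{j=0}^n\Pi_nw_j\Pi_n,\nonumber\\
\|w_j\|_j\le\beta_j=Bg^2\varepsilon_j^{1/3},
\label{Ind}
\end{gather}
where $w_j$ is analytic and obeys this bound on all of $\mathcal D_j$. In the sum, $f$ is extended by its physical value $1$ to $S_j\setminus S_n$.

Consider first $n=0$. The trial state $|0\!\downarrow\rangle$ gives $E\le0$, so we need only $z$ within $r$ of the negative real axis. We begin by eliminating the $\sigma=\downarrow$ states that contain a particle with $k>2$. Since $V$ changes $\sigma$, it does not act within this set. The closed channel therefore acquires the term $Y=\nu_\Lambda-VGV$, with $G=[H_0(\mathbf u)-z]^{-1}$ on the eliminated states.

Split $V=V_<+V_>$ at $k=2$, so that $\|V_<\|\lesssim g$. Because $\int_{k>2}d^d\check k\,k^{-4}$ converges, the Cauchy-Schwarz inequality gives $\|V_>G\|,\|GV_>\|\lesssim g\|H_FG\|\lesssim g$. All terms of $Y$ containing $V_<$ are thus $O(g^2)$. As usual for contact interactions~\cite{Griesemer}, we normal order $V_>GV_>$. The matrix elements of its exchange part are bounded by
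\begin{equation*}
Cg^2\!\int\! d^d\check k\,d^d\check k'\,\frac{\|c_{\mathbf k}\phi\|\,\|c_{\mathbf k'}\psi\|}{k^2+k'^2}\lesssim g^2\|H_F^{1/2}\phi\|\|H_F^{1/2}\psi\|,
\end{equation*}
since $[kk'(k^2+k'^2)]^{-2}$ is integrable over $k,k'>2$. Its direct part combines with $\nu_\Lambda$ into
\begin{equation*}
g^2\int_{2<k<\Lambda}d^d\check k\left[\frac{X}{A^2}-\frac{X^2}{A^2(A+X)}\right],
\end{equation*}
where $A=k^2/2m_r$ and $X=H_F-1-z+(\mathbf p+\mathbf u)^2/2m_\downarrow-\mathbf k\cdot(\mathbf p+\mathbf u)/m_\downarrow$. The part of $X/A^2$ odd in $\mathbf k$ integrates to zero, and $|A+X|\gtrsim k^2+K_0+|z|$. Hence $Y$ is bounded as a form by $Cg^2(K_0+|z|)$, uniformly in $\Lambda$.

At the physical point, this bound makes the remaining operator strictly positive for real $z\le-2$. At $z=E$ that operator is nonnegative, and we may test it in $|0b\rangle$. We find
\begin{equation}
-2\le E\le\min(0,\nu)+Cg^2 .
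\label{Apriori}
\end{equation}
All other states outside the range of $\Pi_0$ have $H_F\ge1/4$ or $p>1/3$. By (\ref{Apriori}), their block has real part $\gtrsim K_0$ for small $r$ and $g$. They couple to the range of $\Pi_0$ through $V_<+Y$, so their elimination adds $O(g^2)$ in the norm $\|\cdot\|_0$. Finally $\Pi_0V\Pi_0=0$, because a mode in $S_0$ has $k>\sqrt3/2$, whereas two allowed impurity momenta differ by at most $2/3$. This proves (\ref{Ind}) for $n=0$ and fixes $B$.

Assume now (\ref{Ind}) up to $n$. We first estimate $U_n=W_n(f)-W_n(f=0)$. For $j<n$, the operator $\Pi_nw_j\Pi_n$ is analytic in the ball $\|f\|^2<\kappa\varepsilon_j$, whose radius is at least twice that allowed in $\mathcal D_n$. Let $w_j^{(l)}$ be its Taylor term of degree $l$ in $f$. Cauchy's estimate gives
\begin{equation}
\|w_j^{(l)}\|_j\le\beta_j\left(\frac{\|f\|^2}{\kappa\varepsilon_j}\right)^{l/2},
\label{Cauchy}
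\end{equation}
and passing to $\|\cdot\|_n$ costs at most a factor $\varepsilon_j/\varepsilon_n$.

The term $w_j^{(l)}$ is a sum of products with $l$ factors that create or destroy an excitation in the support of $f$. All other factors conserve the occupation numbers in $S_n$. Since there are no excitations outside $S_n$ in the initial and final states, the impurity momentum changes by $\pm\mathbf k_1\pm\dots\pm\mathbf k_l$. For $l=1$ this is incompatible with $p\le1/3$, so
\begin{equation}
w_j^{(1)}=0 .
\label{Rule}
\end{equation}
For $l=2$ we have $\|w_j^{(2)}\|_n\le2\beta_j$. The terms with $l\ge3$ and the term $j=n$ together contribute at most
\begin{equation}
C\sum_{j\le n}\beta_j(\varepsilon_n/\varepsilon_j)^{1/2}\lesssim g^2\varepsilon_n^{1/3}
\label{Rest}
\end{equation}
to $\|U_n\|_n$. It follows that
\begin{equation}
\|U_n\|_n\lesssim g^2 .
\label{U}
\end{equation}

Only the terms with $l=2$ fail to decrease with the scale. We need a better bound on the part that excites the next shell. Let $\bar\Pi=\Pi_n-\Pi_{n+1}$, and write $f=h+f'$, where $h$ is the indicator function of $S_n\setminus S_{n+1}$ and $f'$ is allowed in $\mathcal D_{n+1}$. We claim that
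\begin{equation}
\|\bar\Pi U_n\Pi_{n+1}\|_n,\ \|\Pi_{n+1}U_n\bar\Pi\|_n\lesssim g^2\varepsilon_n^{1/6}.
\label{Gain}
\end{equation}
By (\ref{Rule}) and (\ref{Rest}) it suffices to treat $w_j^{(2)}$. Let $\chi$ project on $p\le\theta=\varepsilon_n^{1/3}$. For $p>\theta$ we have $K_j/K_n\le1+\varepsilon_j/\theta^2$. A factor $1-\chi$ on either side of $w_j^{(2)}$ therefore improves its bound to $2\beta_j(\varepsilon_n/\varepsilon_j+\varepsilon_n/\theta^2)^{1/2}$, whose sum over $j$ satisfies (\ref{Gain}).

To treat $\chi w_j^{(2)}\chi$, write it as $\mathcal B(f,f)$ with $\mathcal B$ symmetric and bilinear. Polarization of (\ref{Cauchy}) gives $\|\mathcal B(f_1,f_2)\|_n\lesssim\beta_j\|f_1\|\|f_2\|/\varepsilon_n$. The term $\mathcal B(f',f')$ cannot excite the shell, which leaves $\mathcal B(h,\varphi)$ with $\varphi=h+2f'$. The two momenta involved must satisfy $|\mathbf k_1\pm\mathbf k_2|\le2\theta$.

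Divide the directions of $\mathbf k$ into sectors $s$ of angular size $\theta$, and let $\tilde s$ be the set of directions within $C\theta$ of $s$ or $-s$. Each $\tilde s$ meets a bounded number of the others. With subscripts denoting restriction,
\begin{equation*}
\bar\Pi\mathcal B(h,\varphi)\Pi_{n+1}=\sum_sX_s,\quad X_s=\bar\Pi\mathcal B(h_s,\varphi_{\tilde s})\Pi_{n+1}.
\end{equation*}
The operator $X_s$ acts on an empty shell. It leaves at least one excitation there, and all shell excitations lie in $\tilde s$. The ranges of $X_s$ and $X_{s'}$ are therefore orthogonal unless $\tilde s$ and $\tilde s'$ meet, and the weights $K_n$ preserve this property. Thus
\begin{equation*}
\Big\|\sum_sX_s\Big\|_n^2\lesssim\frac{\beta_j^2}{\varepsilon_n^2}\sum_s\|h_s\|^2\|\varphi_{\tilde s}\|^2\lesssim\beta_j^2\theta^{d-1},
\end{equation*}
where we used $\|h_s\|^2\lesssim\varepsilon_n\theta^{d-1}$ and $\sum_s\|\varphi_{\tilde s}\|^2\lesssim\varepsilon_n$. For $d\ge2$ this proves the first bound in (\ref{Gain}). The second follows by applying the same argument to the adjoint. The gain is lost for $d=1$ and for infinite mass, the two cases where an orthogonality catastrophe is known to occur~\cite{OC}.

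Next we control the part with $f=0$. Define the self energy $\Sigma_{n\sigma}(z,\mathbf u)=\langle0\sigma|W_n(z,\mathbf u,0)|0\sigma\rangle$. At $f=0$ the excitations in $S_n$ are spectators, so $W_n$ conserves $H_F$, $\mathbf p$ and, by charge conservation, $\sigma$. The spectators only shift the energy, and the momentum enters only through $\mathbf p+\mathbf u$. Hence
\begin{equation}
W_n(z,\mathbf u,0)=\Sigma_{n\sigma}(z-H_F,\mathbf p+\mathbf u)
\label{Cov}
\end{equation}
whenever the arguments on the right lie in $\mathcal D_n$.

For $m\le n$, the $j$th term of $\Sigma_{m\sigma}$ is analytic and bounded by $\beta_j\varepsilon_j$ on $\mathcal D_j$, and it is even in $\mathbf u$ by parity. Take $(z,\mathbf u)$ in $\mathcal D_m$ and evaluate this term at $(E+t^2(z-E),t\mathbf u)$. The result is analytic in $t^2$ for $|t^2|\le\varepsilon_j/\varepsilon_m$. By the Schwarz lemma, it changes by at most $2\beta_j\varepsilon_m$ between $t=0$ and $t=1$. Its $z$ derivative at $(E,0)$ is at most $\beta_j/r$. Summing over $j$ gives
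\begin{gather}
|\Sigma_{m\sigma}(z,\mathbf u)-\Sigma_{m\sigma}(E,0)|\lesssim g^2\varepsilon_m,\label{Flat}\\
|\Sigma_{m\sigma}(E,0)|+|\partial_z\Sigma_{m\sigma}(E,0)|\lesssim g^2 .\label{Der}
\end{gather}
Moreover, on the range of $\Pi_n$,
\begin{equation}
\|W_n(z,\mathbf u,0)-W_m(z,\mathbf u,0)\|_m\lesssim g^2 .
\label{Compare}
\end{equation}
Indeed, this difference consists of the terms $w_j$ with $m<j\le n$, for which $\|w_j\|_m\le\beta_j$, and of $U_m$ evaluated on the indicator function of $S_m\setminus S_n$.

Now take $(z,\mathbf u)$ in $\mathcal D_n$. For given values of $H_F$ and $\mathbf p$, choose the largest $m\le n$ with $(z-H_F,\mathbf p+\mathbf u)$ in $\mathcal D_m$. Either $m\ge n-1$, or maximality forces $H_F+p^2\gtrsim\varepsilon_m$. In both cases $K_m\lesssim K_n$. Equations (\ref{Cov}) and (\ref{Flat}) at scale $m$, together with (\ref{Compare}), then show that $W_n(z,\mathbf u,0)$ differs from $\Sigma_{n\sigma}(E,0)$ by at most $Cg^2K_n$. If no such $m$ exists, then $K_0\lesssim K_n$, and the same bound follows from (\ref{Der}), (\ref{Compare}) and $\|w_0\|_0\le\beta_0$. Adding (\ref{U}), we arrive at
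\begin{gather}
F_n=H_F+\frac{(\mathbf p+\mathbf u)^2}{2m_\sigma}+E-z+\delta_{n\sigma}+R_n,\nonumber\\
\delta_{n\sigma}=\nu_\sigma-E+\Sigma_{n\sigma}(E,0),\quad\|R_n\|_n\lesssim g^2 .
\label{Normal}
\end{gather}

We can now close the induction. Since $H\ge E$, we have $F_n(E,0,1)\ge0$. Its expectation value in $|0\sigma\rangle$ gives
\begin{equation}
\delta_{n\sigma}\ge-Cg^2\varepsilon_n .
\label{Lower}
\end{equation}
On the range of $\bar\Pi$ we have $H_F\ge\varepsilon_n/8$. The terms in (\ref{Normal}) containing $\mathbf u$ and $E-z$ explicitly are bounded by $rK_n$ times a constant independent of $r$. Choosing first $r$ and then $g$ small, we obtain ${\rm Re}\,\bar\Pi F_n\bar\Pi\gtrsim K_n\bar\Pi$. The next Feshbach step therefore exists, is analytic on $\mathcal D_{n+1}$, and adds the term
\begin{equation}
w_{n+1}=-\Pi_{n+1}U_n\bar\Pi(\bar\Pi F_n\bar\Pi)^{-1}\bar\Pi U_n\Pi_{n+1}.
\end{equation}
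By (\ref{Gain}), $\|w_{n+1}\|_{n+1}\lesssim g^4\varepsilon_n^{1/3}$. This is below $\beta_{n+1}$ once $g<g_0$, with $g_0$ independent of $n$, $\nu$ and $\Lambda$. Thus (\ref{Ind}) holds at every scale.

To construct the ground state, suppose that $\delta_{n\sigma}>\varepsilon_n$ for both $\sigma$. Then $F_n(E,0,1)\gtrsim K_n$ by (\ref{Normal}), and $H-E$ has a bounded inverse, contrary to the definition of $E$. Together with (\ref{Lower}), this shows that $\delta_{n\sigma}\to0$ along a subsequence for at least one $\sigma$. For this $\sigma$, apply (\ref{Lift}) to $\phi=|0\sigma\rangle$ with $\Pi=\Pi_n$, $z=E$, $\mathbf u=0$ and $f=0$. The resulting vectors satisfy
\begin{gather}
\langle0\sigma|\Psi_n\rangle=1,\quad\|\Psi_n\|^2=1-\partial_z\Sigma_{n\sigma}(E,0)\le1+Cg^2,\nonumber\\
\|(H-E)\Psi_n\|\le|\delta_{n\sigma}|+Cg\varepsilon_n^{1/2},
\end{gather}
where $H$ is the physical Hamiltonian. A subsequence converges weakly. Its limit $\Psi$ is an eigenvector with energy $E$ and with the momentum and charge of $|0\sigma\rangle$. It obeys $\langle0\sigma|\Psi\rangle=1$ and $\|\Psi\|^2\le1+Cg^2$, so its residue is at least $1-Cg^2$.

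Let $I_\sigma$ be the set of $\nu\in[-1,1]$ for which such an eigenvector exists. The two sets cover the interval, and both are closed by the same weak limit argument. The state just constructed has $|\nu_\sigma-E|\lesssim g^2$ by (\ref{Der}). Equation (\ref{Apriori}) then shows that $I_\downarrow$ contains all $\nu>Cg^2$ and $I_b$ all $\nu<-Cg^2$. The sets must therefore share a point $\nu_c=O(g^2)$.

Any ground state at $\nu$ can serve as a trial state at $\nu'$, so that
\begin{equation}
E(\nu')\le E(\nu)+(\nu'-\nu)\langle n_b\rangle_\nu .
\label{Var}
\end{equation}
Here $\langle n_b\rangle\le Cg^2$ for the polaron and $\langle n_b\rangle\ge1-Cg^2$ for the molecule. Adding (\ref{Var}) to its counterpart with $\nu$ and $\nu'$ exchanged shows that no point of $I_b$ lies above a point of $I_\downarrow$. Hence $I_b=[-1,\nu_c]$ and $I_\downarrow=[\nu_c,1]$. The function $E$ is concave, and (\ref{Var}) applied to the two ground states at $\nu_c$ bounds its one-sided derivatives as in (\ref{Main}). This completes the proof.

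The proof also shows why the crossing is not avoided. The part of $W_n$ that changes $\sigma$ is odd in $f$ by charge conservation, and so it obeys the bound (\ref{Rest}). With all higher processes included, the conversion coupling vanishes faster than the energy scale at which it is probed.

We now restore $k_F$ and $\epsilon_F$ and turn to the decay rate. From here on we use Fermi liquid theory and allow any $g$. We assume that the polaron and the $s$-wave molecule have nonzero residues and positive effective masses $m_P^*$ and $m_M^*$, and that high-energy states contribute smoothly to the effective vertices. Let $|\Delta\omega|$, the temperature $T$ and the quasiparticle kinetic energies be of order $\varepsilon$, small compared with $\epsilon_F$ and with the recoil energies at $k_F$.

By the kinematics behind (\ref{Rule}), conversion requires at least three fermions. The leading process is that of Ref.~\cite{BM}: a polaron $\mathbf p$ and two fermions $\mathbf q,\mathbf q'$ become a molecule $\mathbf p'$ and a fermion $\mathbf k$. Each further low-energy collision with the FS is confined to angles of order $\varepsilon^{1/2}$, and costs a factor $\varepsilon^{(d-1)/2}$ up to logarithms. The Golden Rule with the fully dressed amplitude $\mathcal A$, which includes the factor $\sqrt{Z_PZ_M}$, therefore gives the leading asymptotics.

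Symmetry fixes the form of $\mathcal A$. The fermions lie within $O(\varepsilon)$ of the Fermi surface, while $p,p'=O(\varepsilon^{1/2})$. To first order in $p$ and $p'$, the amplitude thus depends only on their components along the orthogonal directions $\mathbf q+\mathbf q'$, $\mathbf q-\mathbf q'$ and, for $d=3$, $\mathbf q\times\mathbf q'$. Reflection symmetry makes it even in the third components. Antisymmetry under $\mathbf q\leftrightarrow\mathbf q'$ then makes it odd in the second. Hence
\begin{equation}
\mathcal A=(\mathbf q-\mathbf q')\cdot(\lambda_P\mathbf p+\lambda_M\mathbf p')
\label{Amp}
\end{equation}
to leading order, with two constants $\lambda_P$ and $\lambda_M$. The zero at $p=p'=0$ is the one found in Ref.~\cite{BM}. A vertex with five fermions need not have this zero, but its phase space is smaller by $\varepsilon^2$, so its relative contribution is $O(\varepsilon)$.

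Writing the conversion lifetime as $1/2\Gamma_P$, we have
\begin{gather}
\Gamma_P=\frac\pi2\int d^d\check q\,d^d\check q'\,d^d\check k\,|\mathcal A|^2n_qn_{q'}(1-n_k)\nonumber\\
\times\,\delta(\omega+\xi_q+\xi_{q'}-\xi_k).
\end{gather}
Here $n_q$ is the Fermi function, $\omega=\Omega-p'^2/2m_M^*$, and $\Omega=\Delta\omega+p^2/2m_P^*$ is the available energy. The three radial integrals give $\rho^3(\omega^2+\pi^2T^2)/[2(1+e^{-\omega/T})]$. The density of states is $\rho=m_\uparrow k_F/2\pi^2$ for $d=3$ and $\rho=m_\uparrow/2\pi$ for $d=2$.

The angular averages become $\mathcal P_d\int d^dp'$, where $\mathcal P_d$ is the probability density of $\mathbf q+\mathbf q'-\mathbf k$ at the origin for three random points on the Fermi surface. It equals the density of $\mathbf q+\mathbf q'$ at the distance $R=k_F$. That density is $1/(8\pi k_F^2R)$ for $d=3$ and $1/(\pi^2R\sqrt{4k_F^2-R^2})$ for $d=2$, so $\mathcal P_3=1/8\pi k_F^3$ and $\mathcal P_2=1/\sqrt3\pi^2k_F^2$. The vector $\mathbf q-\mathbf q'$ has length $\sqrt3k_F$ and a random direction, and the cross term in $|\mathcal A|^2$ averages to zero. We obtain
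\begin{gather}
\Gamma_P=\frac{3\pi}{4d}\rho^3k_F^2\mathcal P_d\int d^dp'\left(|\lambda_P|^2p^2+|\lambda_M|^2p'^2\right)\nonumber\\
\times\frac{\omega^2+\pi^2T^2}{1+e^{-\omega/T}} .
\label{Law}
\end{gather}
The molecule rate $\Gamma_M$ follows from $P\leftrightarrow M$ and $\Delta\omega\to-\Delta\omega$. Two constants thus determine both rates as functions of splitting, momentum and temperature. At the transition, a thermal quasiparticle converts at a rate proportional to $T^{3+d/2}$.

For $T=0$ and $\Omega>0$ the integral is elementary. In three dimensions it gives
\begin{gather}
\Gamma_P=\frac{\sqrt2\,m_\uparrow^3k_F^2(m_M^*)^{3/2}}{420\pi^5}\,\Omega^{7/2}\nonumber\\
\times\left(|\lambda_P|^2p^2+\tfrac23|\lambda_M|^2m_M^*\Omega\right),
\label{ThreeD}
\end{gather}
and in two dimensions
\begin{equation}
\Gamma_P=\frac{m_\uparrow^3m_M^*}{32\sqrt3\pi^3}\,\Omega^3\left(|\lambda_P|^2p^2+\tfrac12|\lambda_M|^2m_M^*\Omega\right).
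\label{TwoD}
\end{equation}
For $p=0$, Eq.~(\ref{ThreeD}) reproduces the exponent $9/2$, while (\ref{TwoD}) gives the exponent $4$. For a moving polaron, (\ref{ThreeD}) replaces the form $\Gamma_P\propto\Omega^{9/2}$ given in Ref.~\cite{Sadeghzadeh}. When $\Delta\omega<0$, the decay sets in at a nonzero $p$ where the amplitude does not vanish, and the threshold exponent is $7/2$. This holds for $\Omega\ll|\Delta\omega|$, as long as $\Omega$ exceeds the much smaller width $\propto p^4$ due to momentum relaxation~\cite{Sadeghzadeh}.

For a narrow resonance the constants can be calculated. At third order in $g$ the atom absorbs $\mathbf q$, emits $\mathbf k$ and absorbs $\mathbf q'$. Up to $O(\varepsilon)$, the intermediate energies are $(\mathbf p+\mathbf q)^2/2m_b$ and $(\mathbf p'-\mathbf q')^2/2m_\downarrow$. Apart from an overall sign,
\begin{equation}
\mathcal A=\frac{4g^3m_bm_\downarrow}{(\mathbf p+\mathbf q)^2(\mathbf p'-\mathbf q')^2}-(\mathbf q\leftrightarrow\mathbf q').
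\end{equation}
Expansion in $\mathbf p$ and $\mathbf p'$ confirms (\ref{Amp}), with $|\lambda_P|=|\lambda_M|=8g^3m_bm_\downarrow/k_F^6$. In particular neither constant vanishes. To leading order in $1/k_FR^*$, a polaron at rest in three dimensions then has
\begin{equation}
\frac{\Gamma_P}{\epsilon_F}=\frac{4}{315\pi^2}\left(\frac{m_b}{m_\uparrow}\right)^{13/2}\left(\frac{m_b}{m_\downarrow}\right)^4\frac{(\Delta\omega/\epsilon_F)^{9/2}}{(k_FR^*)^3}.
\label{Narrow}
\end{equation}
For equal masses, the coefficient of the last fraction is $1.86$. At equal $|\Delta\omega|$ on the two sides of the transition, $\Gamma_M/\Gamma_P=(m_\downarrow/m_b)^{5/2}$.

The kink in (\ref{Main}) is a jump of the closed-channel population $E'(\nu)$ from nearly one to nearly zero. In an experiment it is rounded by the finite temperature and impurity density~\cite{Ness,Cui}. Equation (\ref{Law}) offers a test that works at $T>0$: after a small change of the detuning, the initial conversion rates of dilute thermal impurities, divided by $T^{3+d/2}$, should fall on a single function of $\Delta\omega/T$. The momentum dependence could be probed with the Raman acceleration recently applied to Fermi polarons~\cite{Moving}. We have not evaluated $g_0$, and the theorem makes no claim about broad resonances or about the value $k_FR^*\approx0.74$ of that experiment. In such cases (\ref{Law}) applies under the assumptions stated above, with $\lambda_P$ and $\lambda_M$ to be measured or computed.

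In conclusion, we have proved that the polaron-molecule transition at a narrow Feshbach resonance is of first order in two and three dimensions, with no restriction on the number of particle-hole pairs. Within Fermi liquid theory, the same kinematics fix the conversion rates near the transition up to two constants, which we have calculated for a narrow resonance. A proof for broad resonances remains open.

\end{document}
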